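\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\newcommand{\eps}{\varepsilon}
\newcommand{\an}[1]{\langle #1\rangle}
\newcommand{\cut}{\operatorname{cut}}

\begin{document}

\title[Landau damping for extensive random perturbations]{Landau damping for extensive random perturbations in Hartree and Schr\"odinger equations for infinitely many particles}
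\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove nonlinear Landau damping for the Hartree equation for infinitely many particles on $\R^d$, $d\geq3$, under random perturbations that do not decay at infinity. A linearly stable steady state is perturbed everywhere by a small stationary field with finite range of dependence. After this field is resampled on a set of exponentially small density, the solution is almost surely global. It converges uniformly in space, at the rate $t^{-\alpha}$ for any prescribed $\alpha<d/2$, to a new deterministic steady state. Uniform convergence can fail without resampling, and the exponent $d/2$ cannot be improved. The cubic Schr\"odinger equation is included. The proof combines a stability estimate in a norm that measures only local averages, concentration of measure, and a multiscale resampling scheme.
\end{abstract}

\maketitle
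\tableofcontents

\section{Introduction}

This paper concerns the equation
\begin{equation}\label{eq:X}
i\partial_tX=-\Delta X+(w*\mathbb E|X|^2)X,\qquad x\in\R^d,\quad d\geq3,
\end{equation}
for a random field $X$, introduced by de Suzzoni \cite{dS} to describe an infinite quantum gas. The covariance $\gamma(t,x,y)=\mathbb E(X(t,x)\overline{X(t,y)})$ is the kernel of a density matrix, and solves
\begin{equation}\label{eq:gamma}
i\partial_t\gamma=[-\Delta+w*\rho_\gamma,\gamma],\qquad\rho_\gamma(t,x)=\gamma(t,x,x).
\end{equation}
The fields $X$ below are Wiener integrals, whose law is determined by $\gamma$, so we work with \eqref{eq:gamma}. The interaction $w$ is a real, even measure with
\begin{equation}\label{hyp:w}
\int_{\R^d}(1+|x|)^{2d+2}\,d|w|(x)<\infty .
\end{equation}
Multiples of the Dirac mass $\delta_0$ are allowed, and give the cubic Schr\"odinger equation.

\subsection{Steady states and their extensive perturbations}

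Let $\mathsf W$ be a complex white noise and $f\in\mathcal S(\R^d)$. The Gaussian field $Y_f=\int e^{ix\cdot\xi}f(\xi)\,d\mathsf W(\xi)$ has covariance
\[
\gamma_f(x,y)=\int e^{i(x-y)\cdot\xi}g(\xi)\,d\xi,\qquad g=|f|^2,
\]
which is a steady state of \eqref{eq:gamma}. With $h=\hat g$, we assume the Penrose condition
\begin{equation}\label{hyp:penrose}
\inf_{k\in\R^d,\ \operatorname{Re}z\geq0}\Big|1+\int_0^\infty e^{-z\tau}K(\tau,k)\,d\tau\Big|>0,\qquad K(\tau,k)=2\hat w(k)\sin(\tau|k|^2)h(2\tau k).
\end{equation}
It holds if $\|\hat w\|_\infty\sup_{|e|=1}\int_0^\infty r|h(re)|\,dr<2$. It also holds for all positive radial $g$ when $w$ is a repulsive Dirac or Yukawa interaction of any strength, see \cite[Section 3]{You}.

We perturb $Y_f$ by letting its parameters depend on the position. Fix a smooth map $u\mapsto\varphi(u,\cdot)$ from $\R^J$ to $\mathcal S(\R^d)$ with $\varphi(0,\cdot)=f$. To a function $u:\R^d\to\R^J$ we associate the field $\int e^{ix\cdot\xi}\varphi(u(x),\xi)\,d\mathsf W(\xi)$ and its covariance
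\begin{equation}\label{def:datum}
\gamma^u(x,y)=\int e^{i(x-y)\cdot\xi}\varphi(u(x),\xi)\overline{\varphi(u(y),\xi)}\,d\xi .
\end{equation}
The components of $u$ may describe variations of the temperature, the chemical potential, the mean velocity or the phase.

We shall take for $u$ a fixed realisation of a stationary random field, the \emph{disorder}. Its probability and expectation are written $\PP$ and $\EE$. They are unrelated to the expectation in \eqref{eq:X}: the equation is not averaged over the disorder.

Let $\Pi$ be a Poisson process on $\R^d\times\mathfrak M$ with intensity $dx\otimes\mathfrak m$, where $(\mathfrak M,\mathfrak m)$ is a $\sigma$-finite standard Borel space of marks. A \emph{Poisson field of range $D$} is an almost surely smooth $\R^J$-valued field whose value at $x$ is a fixed measurable function of the restriction of $\Pi-x$ to $B(0,D)\times\mathfrak M$. We fix a Poisson field $G$ of range $1$ such that
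\begin{equation}\label{hyp:G}
\text{for each $p$ there is $c_p>0$ with}\quad\EE\exp\big(c_p\|G\|_{C^p(B(0,1))}\big)<\infty .
\end{equation}
Sums of bumps centred at Poisson points are examples. So are the Gaussian fields obtained by convolving a white noise with a function in $C_c^\infty(B(0,1/2))$. To see this, mark each point with an arrival time in $\R_+$ and a white noise, and use at $x$ the noise of the earliest point $y$ with $x\in y+[0,c]^d$, for a small $c$.

\subsection{Earlier work on the infinite gas}

Lewin and Sabin \cite{LS1,LS2} started the study of \eqref{eq:gamma} near $\gamma_f$ and proved scattering in dimension $2$. Chen, Hong and Pavlovi\'c \cite{CHP} treated $d\geq3$. Collot and de Suzzoni \cite{CdS1,CdS2} proved scattering for \eqref{eq:X} at the critical regularity. Their paper \cite{CdS2}, which reaches the Dirac interaction in dimension $3$, is our starting point. Hadama \cite{Had} included the Fermi sea, and Borie, Hadama and Sabin \cite{BHS} treated bounded $\hat w$ for all $d\geq3$, with perturbations in the Schatten class of exponent $2d/(d+1)$. Pointwise phase mixing was proved by You \cite{You} and Smith \cite{Sm}, and with an exchange term by Nguyen and You \cite{NY}. Hadama and Yamamoto \cite{HY} randomised compact perturbations, and obtained local well-posedness and linearised scattering.

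In all these results the perturbation is a compact operator. It escapes to infinity and leaves the original state behind. If one quenches an infinite gas, however, the energy put into it is proportional to the volume and has nowhere to escape. The question is then whether the gas becomes homogeneous again, and in which state.

For linear dynamics this is a classical question, see for instance \cite{DKS,GEF}. For the Vlasov equation, Mouhot and Villani \cite{MV} answered it for analytic perturbations with a fixed period. He and Luo \cite{HL} obtained estimates on large tori that connect to the localised theory of \cite{BMM}. We know of no earlier nonlinear relaxation result, for the Hartree or the Vlasov equation, for a stationary mixing perturbation in infinite volume.

\subsection{Main result}

We write $\an x=1+|x|$. A solution of \eqref{eq:gamma} is \emph{regular} if its kernel is $C^1$ in $t$ and $C^{10d}$ in $(x,y)$, and if $\an{x-y}^{10d}\nabla^p_{x,y}\gamma$ is bounded on bounded time intervals for $p\leq10d$. No decay is required along the diagonal.

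\begin{theorem}\label{th:main}
Let $d\geq3$ and $1<\alpha<d/2$, and assume \eqref{hyp:w}, \eqref{hyp:penrose} and \eqref{hyp:G}. There are $C,s_0,\eps_0>0$ such that the following holds for $0<\eps\leq\eps_0$, with $\ell=\exp(\eps^{-1/4})$.

There exist a deterministic $f_\infty\in L^2(\R^d)$ and, on an extension of the probability space, a smooth field $G^*$ such that $(G,G^*)$ is stationary and mixing and
\begin{equation}\label{id:close}
\PP\big(G^*=G\text{ on }B(0,\ell)\big)\geq1-1/\ell .
\end{equation}
Almost surely, for every $u$ with $\|u-\eps G^*\|_{H^{s_0}(\R^d)}\leq\eps$, Equation \eqref{eq:gamma} has a unique regular solution on $[0,\infty)$ with datum $\gamma^u$, and
\begin{equation}\label{bd:main}
\sup_{x,y\in\R^d}|\gamma(t,x,y)-\gamma_{f_\infty}(x,y)|\leq C\sqrt\eps\,\an t^{-\alpha}.
\end{equation}
Moreover, there is a bounded operator $\gamma_+$ such that
\begin{equation}\label{bd:scat}
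\|\gamma(t)-e^{it\Delta}\gamma_+e^{-it\Delta}\|_{L^2\to L^2}\leq C\sqrt\eps\,\an t^{1-\alpha}.
\end{equation}
\end{theorem}

By the ergodic theorem, the set where $G^*\neq G$ has density at most $\exp(-\eps^{-1/4})$. In the language of \eqref{eq:X}, the bound \eqref{bd:main} says that the Gaussian field with covariance $\gamma(t)$ converges in law to $Y_{f_\infty}$. Unlike in the localised theory, the final state depends on the perturbation and on the interaction.

\begin{corollary}\label{cor:energy}
Let $u=\eps G^*$, let $\rho_{\rm in}$ be the density of $\gamma^u$, and write $\EE\gamma^u=\gamma_{f_{\rm in}}$. Then $\int|f_\infty|^2=\int|f_{\rm in}|^2$ and
\[
\int|\xi|^2|f_\infty|^2\,d\xi=\int|\xi|^2|f_{\rm in}|^2\,d\xi+\frac12\operatorname{Cov}\big(\rho_{\rm in}(0),(w*\rho_{\rm in})(0)\big).
\]
In particular $\gamma_{f_\infty}\neq\EE\gamma^u$ if $w=c\delta_0$ with $c\neq0$ and $\rho_{\rm in}(0)$ has positive variance.
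\end{corollary}

Some modification of $G$ is necessary, whatever the interaction.

\begin{proposition}\label{pr:necessary}
Let $\varphi(u,\xi)=(1+u)f(\xi)$ with $f\neq0$. Let $G(x)=\sum_y\phi(x-y)$, where $\phi\in C_c^\infty(B(0,1/4))$ is nonnegative and nonzero, and $y$ runs over the points of a unit Poisson process that have no other point within distance $1/2$. For every $\eps>0$, almost surely, no global regular solution with datum $\gamma^{\eps G}$ converges uniformly to a translation invariant kernel.
\end{proposition}

\begin{remark}
No exponent $\alpha>d/2$ is possible in \eqref{bd:main}. Take $w=0$ and $u=\eps G^*$, with $\gamma^u$ not translation invariant. By Plancherel's theorem and \eqref{def:profile} below, $\EE\int|(\gamma(t)-\gamma_{f_\infty})(z/2,-z/2)|^2dz$ is a positive constant, and the same integral with the weight $|z|^2$ is $O(\an t^2)$. Hence the region $|z|\lesssim\an t$ carries half of it.
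\end{remark}

\begin{remark}
On tori of side at most $\ell$ no resampling is needed, see Appendix \ref{sec:torus}. We do not know whether, in infinite volume, the unmodified data relax in a weaker, local sense. Dimensions $d\leq2$, where $t^{-d/2}$ is not integrable, and the Coulomb interaction are not covered.
\end{remark}

\subsection{Set-up, strategy of the proof, and sources}

\subsubsection{Set-up} We represent $\gamma(t)$ by its Wigner profile $W(t)$, that is $\gamma(t)=\cK_tW(t)$ with
\begin{equation}\label{def:profile}
\cK_tW\Big(x+\frac z2,x-\frac z2\Big)=\int e^{iz\cdot\xi}W(x-2t\xi,\xi)\,d\xi,\qquad\rho_tW(x)=\int W(x-2t\xi,\xi)\,d\xi .
\end{equation}
Define the bilinear operator $\cB_t$ by $\cK_t\cB_t(V,W)=-i[V,\cK_tW]$. It vanishes when $V$ is constant, and a direct computation gives
\begin{equation}\label{id:B}
\cB_t\big(e^{il\cdot x},e^{i(k\cdot x+\eta\cdot\xi)}\big)=2\sin\big(l\cdot(tk-\eta/2)\big)\,e^{il\cdot(x+2t\xi)}e^{i(k\cdot x+\eta\cdot\xi)} .
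\end{equation}
Writing $\gamma^u=\cK_0W^u$, so that $W^0=g$, Equation \eqref{eq:gamma} becomes
\begin{equation}\label{eq:W}
W(t)=W^u+\int_0^t\cB_\tau\big(w*\rho_\tau W(\tau),W(\tau)\big)\,d\tau .
\end{equation}
We look for $W=g+a(t,\xi)+Z(t,x,\xi)$, with $a$ deterministic and $Z$ centred.

\subsubsection{Strategy of the proof} There are three points.

\emph{A norm for local averages.} The fluctuation $Z$ decays neither in space nor in time. At time $t$, however, the density only sees averages of $e^{-ik\cdot x}Z$ over balls of radius $t$. We measure $Z$ by the supremum of these averages over all centres and all modulations $k$. The quadratic term is bounded in this weak norm, with no loss of derivatives and no growth in $t$, even for $w=\delta_0$. The underlying almost diagonality of the Moyal product goes back to Sj\"ostrand \cite{Sj}, see also \cite{Gr}. Here the cells shrink with time and the norm is a supremum over them. The linear term is inverted as in \cite{LS2}, with resolvent kernel bounds in the manner of \cite{HNR,You}.

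\emph{Decay by concentration.} We truncate the nonlinearity where the averages are too large, and solve the truncated equation for all small bounded data. A change of the datum in one unit cube then changes each average by $O(t^{-d})$, so the averages fluctuate by $t^{-d/2}$. Sensitivity estimates are used in this way in stochastic homogenisation \cite{GO}.

\emph{Rare regions.} In infinite volume the truncation is active somewhere, at every scale. We resample the disorder near those places, following the idea of Moser and Tardos \cite{MT}. The local lemma cannot simply be applied to all scales at once, because the repairs at small scales shift the mean by an amount that eventually exceeds $t^{-d/2}$. We therefore recentre the equation at each scale, using a partly repaired field. Concentration is carried through the remaining repairs by a domination inequality of the type found in \cite{HSS}.

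\subsection{Organization}

Section \ref{sec:not} defines the norms. Section \ref{sec:proof} reduces Theorem \ref{th:main} to two propositions. Section \ref{sec:lin} contains the linear and bilinear estimates, and the two propositions are proved in Sections \ref{sec:trunc} and \ref{sec:prob}. Section \ref{sec:cor} proves Corollary \ref{cor:energy} and Proposition \ref{pr:necessary}. Appendix \ref{sec:torus} treats large tori.

\section{Notations}\label{sec:not}

\begin{notation}[Parameters]
We set $\hat g(k)=\int e^{-ik\cdot x}g(x)\,dx$ and
\[
\sigma=d+1,\quad\beta=\frac{d-2\alpha}4,\quad\delta=\eps^{1/2},\quad\eps_1=\eps^{2/3},\quad\lambda=\frac\delta{\eps_1}=\eps^{-1/6},\quad\theta_R=\delta R^{-\alpha}.
\]
We fix an integer $N\geq40d$ with $\beta(\frac N{3\sigma}-1)\geq\alpha$, and then a large integer $M=M(N,d)$, as required for \eqref{bd:data}. The letter $R$ denotes a scale in $\{1,2,4,\dots\}$. We define $R_t$ by $R_t\leq1+t<2R_t$, and $I_R=\{t\geq0:R_t=R\}$. Then $\int_0^\infty\theta_{R_t}dt\lesssim\delta$. Constants may depend on $d,\alpha,w,\varphi$, the law of $G$ and the regularity exponents. They never depend on $\eps$, on times or on scales.
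\end{notation}

\begin{notation}[Norms in $x$]
For $\mu\geq1$, the symbol $[V]_\mu$ has one of two meanings. In the \emph{uniform case}, $[V]_\mu=\|V\|_\infty$ and $T=\infty$. In the \emph{weighted case}, a scale $T$ and a point $x_0$ are given, and
\[
[V]_\mu=T^{-d}\int\Big(1+\frac{|x-x_0|}{T\mu}\Big)^{-\sigma}|V(x)|\,dx .
\]
We only use scales $R\leq T$ and times with $R_t\leq T$. In both cases $[V]_\mu\lesssim\mu^d\|V\|_\infty$ and, for $\mu\leq\mu'$,
\begin{equation}\label{bd:weights}
[V]_\mu\leq[V]_{\mu'}\leq(\mu'/\mu)^\sigma[V]_\mu,\qquad[V(\cdot+y)]_\mu\leq\an{y/(T\mu)}^\sigma[V]_\mu .
\end{equation}
Hence convolution with $w$, or with a kernel bounded by $R^{-d}\an{y/R}^{-2\sigma}$, is bounded for $[\cdot]_\mu$, uniformly in all parameters.
\end{notation}

\begin{notation}[Norms at scale $R$]
Fix $\chi\in C_c^\infty((-1,1)^d)$ with $\sum_{m\in\Z^d}\chi(\cdot-m)=1$, and $\tilde\chi\in C_c^\infty((-2,2)^d)$ equal to $1$ near $[-1,1]^d$. For $m,n\in\Z^d$ let
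\[
P_m=P^R_m=\chi(-iR\nabla_x-m),\qquad Q_n=\chi(-i\nabla_\xi-n),\qquad\mu=\mu^R_{m,n}(\xi)=1+\frac{|m|}R+|n|+|\xi|,
\]
and define $\tilde P_m,\tilde Q_n$ in the same way with $\tilde\chi$. For symbols $Z(x,\xi)$ and potentials $V(x)$ we set
\[
\|Z\|_{R,s}=\sup_{m,n}\int\mu^s\,[P_mQ_nZ(\cdot,\xi)]_\mu\,d\xi,\qquad|V|_{R,s}=\sup_{j\in\Z^d}\an j^s[P_jV]_{\an j}.
\]
A superscript $\infty$ specifies the uniform case. Without it, statements hold in both cases. If $a$ depends only on $\xi$, then $\|a\|^\infty_{R,s}$ does not depend on $R$ and is written $\|a\|_s$.
\end{notation}

The norms $\|\cdot\|^\infty_{R,s}$ at two fixed scales are equivalent. All our symbols have a finite norm $\|\cdot\|^\infty_{R,2\sigma}$, so $\sum P_mQ_nZ$ converges absolutely to $Z$ in $L^1_\xi L^\infty_x$. Integration by parts in \eqref{def:profile} shows that $\|W(t)\|^\infty_{1,2\sigma}$ is locally bounded for a regular solution; this uses $5\sigma<10d$ derivatives of $\gamma$. Conversely, a solution of \eqref{eq:W} with $\|W(t)\|^\infty_{1,N}$ locally bounded gives a regular solution, by \eqref{bd:bernstein} below and $N\geq40d$.

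\section{Proof of the main Theorem \ref{th:main}}\label{sec:proof}

Let $\cV$ be the set of continuous $v:\R^d\to\R^J$ with $|v|\leq\eps_1$, with the topology of locally uniform convergence. Put $u_v=(1-\Delta)^{-M}v$. A function of $(x,v)$ is \emph{covariant} if its values at $(x+y,v)$ and $(x,v(\cdot+y))$ agree.

\begin{proposition}\label{pr:flow}
Let $(\pi_R)_R$ be translation invariant probability measures on $\cV$. For small $\eps$ there are a function $a(t,\xi)$ and a covariant Borel function $Z(t,x,\xi;v)$ with the following properties, uniformly in $(\pi_R)_R$ and in $v,v'\in\cV$.
\begin{description}
\item[Causality] On $I_R$, both functions depend only on the $\pi_{R'}$ with $R'\leq R$.
\item[Bounds] For $t,t'\in I_R$, $\|Z(t)\|^\infty_{R,N}+\|a(t)\|_N\lesssim\delta$ and $\|Z(t)-Z(t')\|^\infty_{R,\sigma}\lesssim\delta|t-t'|$.
\item[Centring] For $t\in I_R$, $\int Z(t;v)\,d\pi_R(v)=0$.
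\item[Sensitivity] For $t\in I_R$ and all $m,n,x,\xi$,
\begin{equation}\label{bd:sens}
\big|P_mQ_n\big(Z(t;v)-Z(t;v')\big)(x,\xi)\big|\lesssim R^{-d}\int\an{(y-x)/R}^{-\sigma}|v(y)-v'(y)|\,dy .
\end{equation}
\item[Consistency] Suppose that for all $R\leq R_*$, $t\in I_R$ and $m,n,x,\xi$,
\begin{equation}\label{id:inactive}
\mu^{3\sigma}|P_mQ_nZ(t,x,\xi;v)|\leq\theta_R .
\end{equation}
Then $g+a+Z(\cdot\,;v)$ solves \eqref{eq:W} with $u=u_v$ as long as $R_t\leq R_*$.
\end{description}
\end{proposition}

By Bounds and \eqref{bd:bernstein}, the left side of \eqref{id:inactive} is at most $C\delta\mu^{3\sigma-N}$. By the choice of $N$, there is therefore a constant $\Lambda\geq1$ such that \eqref{id:inactive} is automatic when $\mu^{3\sigma}>\Lambda R^\beta$. So \eqref{id:inactive} amounts to $\sup_x\cM_R(x;v)\leq1$, where
\[
\cM_R(x;v)=\theta_R^{-1}\sup\big\{\mu^{3\sigma}|P_mQ_nZ(t,x,\xi;v)|:\ t\in I_R,\ \mu^R_{m,n}(\xi)^{3\sigma}\leq\Lambda R^\beta\big\}.
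\]
Since $\alpha+\beta<d/2$, the bound \eqref{bd:sens} gives
\begin{equation}\label{bd:M}
|\cM_R(x;v)-\cM_R(x;v')|\lesssim\delta^{-1}R^{-d/2}\int\an{(y-x)/R}^{-\sigma}|v(y)-v'(y)|\,dy .
\end{equation}
Fix a continuous $\zeta:\R^d\to[0,1]$, equal to $1$ on $B(0,1)$ and supported in $B(0,2)$. Put
\[
\cM^{\rm loc}_R(x;v)=\cM_R\big(x;\zeta((\cdot-x)/R^d)v\big).
\]
By \eqref{bd:M} and covariance this is continuous in $x$, and for small $\eps$,
\begin{equation}\label{bd:loc}
|\cM^{\rm loc}_R-\cM_R|\leq C\lambda^{-1}R^{1-d/2}\leq1/4 .
\end{equation}

Let $\cut_r(z)=z\min(1,r/|z|)$, which is $1$-Lipschitz. For a smooth function $F:\R^d\to\R^J$ set $v[F]=\cut_{\eps_1}(\eps(1-\Delta)^MF)\in\cV$. We call $x$ an \emph{$R$-defect} of $F$ if $\cM^{\rm loc}_R(x;v[F])>1/2$, or if
\begin{equation}\label{def:defect0}
R=1\quad\text{and}\quad\eps\big(|F(x)|+|(1-\Delta)^MF(x)|\big)>\eps_1/2 .
\end{equation}
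The $R$-defects form an open set, and whether $x$ is one depends only on $F$ in $B(x,2R^d)$.

\begin{proposition}\label{pr:repair}
For small $\eps$ there are translation invariant probability measures $(\pi_R)_R$ and a smooth field $G^*$ such that $(G,G^*)$ is stationary and mixing, \eqref{id:close} holds, and almost surely $G^*$ has no defect at any scale.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:main}]
We use the two propositions and the estimates of Section \ref{sec:lin}.

\textbf{Step 1} \emph{Global existence.} Take $s_0=2M+d$, a realisation of $G^*$ without defects, and $u$ as in the theorem. Then $v=(1-\Delta)^Mu$ satisfies $\|v-v[G^*]\|_{L^2\cap L^\infty}\lesssim\eps$, so $v\in\cV$. As $u$ is bounded, $u=u_v$. By \eqref{bd:loc}, \eqref{bd:M} and the Cauchy--Schwarz inequality,
\[
\cM_R(x;v)\leq3/4+C\eps/\delta\leq1\qquad\text{for all }R\text{ and }x.
\]
Thus \eqref{id:inactive} holds at all scales, and $W=g+a+Z$ gives a global regular solution. Put $V=w*\rho_tZ$. It differs from $w*\rho_\gamma$ by a function of $t$ alone. Integrating \eqref{id:inactive} in $\xi$ and using \eqref{bd:density}, we find
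\begin{equation}\label{bd:decay}
\|Z(t)\|^\infty_{R_t,2\sigma}+|V(t)|^\infty_{R_t,2\sigma}\lesssim\theta_{R_t}.
\end{equation}
Uniqueness follows from \eqref{bd:density}, \eqref{bd:tame} with $s=\sigma$, and Gronwall's lemma.

\textbf{Step 2} \emph{The final state.} For $t<t'$,
\[
a(t')-a(t)=Z(t)-Z(t')+\int_t^{t'}\cB_\tau(V,g+a)\,d\tau+\int_t^{t'}\cB_\tau(V,Z)\,d\tau .
\]
We take the norm $\|\cdot\|^\infty_{R_{t'},2\sigma}$, and use \eqref{bd:mono}, \eqref{bd:mean1} with $U=V\mathbf 1_{[t,t']}$, \eqref{bd:tame} and \eqref{bd:decay}. This gives $\|a(t')-a(t)\|_{2\sigma}\lesssim\theta_{R_t}$. So $a(t)$ has a limit $a_\infty$, which is deterministic because $a$ is. Let $g_\infty=g+a_\infty\in L^1$. Then \eqref{bd:kernel} gives
\[
\sup_{x,y}|\gamma(t)-\cK_tg_\infty|=\sup_{x,y}|\cK_t(Z(t)+a(t)-a_\infty)|\lesssim\theta_{R_t}.
\]

\textbf{Step 3} \emph{Positivity and scattering.} The adjoint $\gamma^*$ is a regular solution with the same datum, so $\gamma=\gamma^*$ and $w*\rho_\gamma$ is real and bounded. By Schur's test $\gamma(t)$ is a bounded operator, and by Duhamel's formula it is the conjugate of $\gamma^u$ by the unitary propagator of $-\Delta+w*\rho_\gamma$. Hence $0\leq\gamma(t)\leq C$. The uniform limit of these kernels is positive definite, so $g_\infty\geq0$ by Bochner's theorem. This proves \eqref{bd:main} with $f_\infty=\sqrt{g_\infty}$. Finally,
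\[
\partial_t\big(e^{-it\Delta}\gamma e^{it\Delta}\big)=-ie^{-it\Delta}[V,\gamma]e^{it\Delta}
\]
has operator norm at most $C\|V(t)\|_\infty\lesssim\theta_{R_t}$, which gives \eqref{bd:scat}.
\end{proof}

\section{Linear and bilinear analysis}\label{sec:lin}

\subsection{Density induced by a perturbation}

We begin with a counting bound. For $t\in I_R$ and any $p\in\R^d$,
\begin{equation}\label{bd:count}
\sum_{(m,n):\ |n-2tm/R-p|\leq C}\Big(1+\frac{|m|}R+|n|\Big)^{-\sigma}\lesssim1 .
\end{equation}
Indeed, if $R=1$ there are boundedly many $n$ for each $m$. If $R\geq2$, then $2t/R\geq1$ and there are boundedly many $m$ for each $n$.

\begin{lemma}
For $R\leq R'$ and $\nu=\an{Rm/R'}$,
\begin{equation}\label{bd:mono}
\|Z\|_{R',s}\lesssim\|Z\|_{R,s},\qquad[P^{R'}_mV]_\nu\lesssim\nu^{-s}|V|_{R,s}.
\end{equation}
For every $x$ in the uniform case, and for $x=x_0$ and $T=R$ in the weighted case,
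\begin{equation}\label{bd:bernstein}
\mu^s|P_mQ_nZ(x,\xi)|\lesssim\|Z\|_{R,s}.
\end{equation}
For $t\in I_R$ and $b(\xi)\in\{1,|\xi|^2\}$,
\begin{gather}
|\rho_tZ|_{R,s}+|w*\rho_tZ|_{R,s}\lesssim\|Z\|_{R,s},\label{bd:density}\\
\sup_{x,z}\Big|\int b(\xi)e^{iz\cdot\xi}Z(x-2t\xi,\xi)\,d\xi\Big|\lesssim\|Z\|^\infty_{R,2\sigma}.\label{bd:kernel}
\end{gather}
\end{lemma}

\begin{proof}
We have $P^{R'}_m=P_m^{R'}\sum_jP^R_j$, where $|j-Rm/R'|\leq C$. For these $j$, $\an j\sim\nu$ and $\mu^R_{j,n}\sim\mu^{R'}_{m,n}$. This gives \eqref{bd:mono}. For \eqref{bd:bernstein}, write $P_mQ_nZ=\tilde P_m\tilde Q_nP_mQ_nZ$ as a convolution.

The Fourier transform of $\xi\mapsto b(\xi)P_mQ_nZ(x-2t\xi,\xi)$ is supported within a bounded distance of $n-2tm/R$. So this block contributes to \eqref{bd:kernel} only if $|n-2tm/R+z|\leq C$, and \eqref{bd:kernel} follows from \eqref{bd:count}. For the same reason $P_m\rho_tZ=\sum_n\rho_tP_mQ_nZ$, where $|n-2tm/R|\leq C$. For such $n$ we have $\mu\gtrsim1+(1+2t)|m|/R\geq\an m$. As $|2t\xi|\leq4T\mu$, \eqref{bd:weights} gives
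\[
\an m^s[P_m\rho_tZ]_{\an m}\lesssim\sum_n\int\mu^s[P_mQ_nZ(\cdot,\xi)]_\mu\,d\xi\lesssim\|Z\|_{R,s}.\qedhere
\]
\end{proof}

\subsection{Perturbation induced by a potential}

\begin{lemma}\label{lem:block}
Let $0\leq t\leq2R$, $V_j=P_jV$ and $W_{mn}=P_mQ_nW$. Put $\nu=1+(1+t)|j|/R$, $\mu=\mu^R_{m,n}$ and $\mu'=\mu^R_{m',n'}$. Then $P_{m'}Q_{n'}\cB_t(V_j,W_{mn})=0$ unless
\begin{equation}\label{id:support}
|m'-m-j|+|n'-n-2tj/R|\leq C,
\end{equation}
and
\begin{multline}\label{bd:block}
\int\mu'^s[P_{m'}Q_{n'}\cB_t(V_j,W_{mn})(\cdot,\xi)]_{\mu'}\,d\xi\\
\lesssim\int(\mu+\nu)^s\min\Big([V_j]_{\mu+\nu}\|W_{mn}(\cdot,\xi)\|_\infty,\ \|V_j\|_\infty[W_{mn}(\cdot,\xi)]_{\mu+\nu}\Big)d\xi .
\end{multline}
If $W$ does not depend on $x$, the right side may be multiplied by $\an j\an n/R$.
\end{lemma}

\begin{proof}
The support property follows from \eqref{id:B}. By the same identity, $\cB_t$ acts on the product $V_j(x+2t\xi)W_{mn}(x,\xi)$ through the bilinear multiplier $-i(e^{i\omega}-e^{-i\omega})$, with $\omega=l\cdot(tk-\eta/2)$. Write $l=(j+l')/R$, $k=(m+k')/R$ and $\eta=n+\eta'$, where $l',k',\eta'\in[-1,1]^d$. Up to an additive constant,
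\[
\omega=l\cdot\Big(\frac{tm}R-\frac n2\Big)+\frac jR\cdot\Big(tk-\frac\eta2\Big)+\omega',\qquad\omega'=\frac{l'}R\cdot\Big(\frac{tk'}R-\frac{\eta'}2\Big).
\]
The first two terms only translate $V_j$ and $W_{mn}$. Since $t\leq2R$, the functions $\tilde\chi(l')\tilde\chi(k')\tilde\chi(\eta')e^{\pm i\omega'}$ form a bounded set in $C_c^\infty$. Writing them as Fourier integrals, we obtain for every $q$
\begin{multline*}
|\cB_t(V_j,W_{mn})(x,\xi)|\leq C_q\sum_\pm\int\Big|V_j\Big(x+2t\xi\pm\Big(\frac{tm}R-\frac n2\Big)+Ry_1\Big)\Big|\\
\times\Big|W_{mn}\Big(x\pm\frac{tj}R+Ry_2,\ \xi\mp\frac j{2R}+y_3\Big)\Big|\frac{dy}{\an y^q},
\end{multline*}
where $y=(y_1,y_2,y_3)$. For functions that do not decay, this is justified by multiplying by $\psi(\kappa x)$, with $\hat\psi\in C_c^\infty$ and $\psi(0)=1$, and letting $\kappa\to0$.

Evaluate $\mu$ at $\xi\mp j/(2R)+y_3$. Then $\mu'(\xi)\lesssim\an y(\mu+\nu)$, and both translations in $x$ have length $O(R\an y(\mu+\nu))$. By \eqref{bd:weights}, replacing $\mu'$ with $\mu+\nu$ and removing the translations costs a fixed power of $\an y$. We take $q$ large and change variables in $\xi$. As $P_{m'}Q_{n'}$ is bounded for the norm on the left of \eqref{bd:block}, this proves \eqref{bd:block}.

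If $W$ does not depend on $x$, then $m=0$, $k=0$, and the multiplier equals
\[
-\frac{l\cdot\eta}2\int_{-1}^1e^{i\vartheta\omega}\,d\vartheta .
\]
We repeat the argument with $\vartheta$ in place of $\pm1$. The factor $l\cdot\eta$ is $O(\an j\an n/R)$, together with its derivatives in $(l',\eta')$.
\end{proof}

\begin{proposition}
For $t\in I_R$ and $s\geq0$,
\begin{align}
\|\cB_t(V,W)\|^\infty_{R,s}&\lesssim|V|^\infty_{R,\sigma}\|W\|^\infty_{R,s}+|V|^\infty_{R,s}\|W\|^\infty_{R,\sigma},\label{bd:tame}\\
\|\cB_t(V,W)\|_{R,\sigma}&\lesssim\min\big(|V|_{R,\sigma}\|W\|^\infty_{R,2\sigma},\ |V|^\infty_{R,2\sigma}\|W\|_{R,\sigma}\big).\label{bd:mixed}
\end{align}
\end{proposition}

\begin{proof}
Fix $(m',n')$ and sum \eqref{bd:block} over the triples $(j,m,n)$ satisfying \eqref{id:support}. Here $\nu\sim\an j$. Each of $j$ and $(m,n)$ determines the other up to boundedly many choices, and $n-2tm/R=n'-2tm'/R+O(1)$. So, by \eqref{bd:count}, the sums of $\nu^{-\sigma}$ and of $(1+|m|/R+|n|)^{-\sigma}$ over these triples are bounded. Now \eqref{bd:tame} follows from $(\mu+\nu)^s\lesssim\mu^s+\nu^s$. For \eqref{bd:mixed} we also use $[V_j]_{\mu+\nu}\lesssim\mu^\sigma[V_j]_{\an j}$ or $[W_{mn}]_{\mu+\nu}\lesssim\nu^\sigma[W_{mn}]_\mu$.
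\end{proof}

When the second argument does not depend on $x$, the time integral is bounded even if the potential does not decay.

\begin{lemma}
Let $E(t)=\int_0^t\cB_\tau(U(\tau),a(\tau))\,d\tau$, where $a=a(\tau,\xi)$. With suprema over $\tau\leq t$,
\begin{align}
\|E(t)\|_{R_t,s}&\lesssim\sup|U(\tau)|_{R_\tau,s}\ \sup\|a(\tau)\|_{s+\sigma+3},\label{bd:mean1}\\
\|E(t)\|^\infty_{R_t,s}&\lesssim\sup|U(\tau)|^\infty_{R_\tau,s}\ \sup\|a(\tau)\|_3+\int_0^t|U(\tau)|^\infty_{R_\tau,0}\|a(\tau)\|_s\,d\tau.\label{bd:mean2}
\end{align}
\end{lemma}

\begin{proof}
Let $R=R_t$. We have $P^R_jQ_{n'}\cB_\tau(U,a)=\sum_nQ_{n'}\cB_\tau(P^R_jU,Q_na)$, where $n=n'-2\tau j/R+O(1)$. Apply Lemma \ref{lem:block} at time $\tau$ and scale $R$. Then $\nu\sim\an{R_\tau j/R}$, so \eqref{bd:mono} gives $[P_j^RU(\tau)]_{\mu+\nu}\lesssim\mu^\sigma\nu^{-s}|U(\tau)|_{R_\tau,s}$. With the extra factor $\an j\an n/R$ and $\mu+\nu\leq2\mu\nu$, the contribution of the time $\tau$ is at most
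\[
C\frac{\an j}R\an{n'-2\tau j/R}^{-2}\,|U(\tau)|_{R_\tau,s}\|a(\tau)\|_{s+\sigma+3}.
\]
The integral of $\an jR^{-1}\an{n'-2\tau j/R}^{-2}$ over $[0,t]$ is bounded. For $j=0$ this is because $t\leq2R$, and for $j\neq0$ it follows by a change of variables. This proves \eqref{bd:mean1}. For \eqref{bd:mean2}, use $(\mu+\nu)^s\lesssim\nu^s+\mu^s$, and keep the extra factor only in the term $\nu^s$.
\end{proof}

\subsection{Linear response of the equilibrium}

\begin{proposition}\label{pr:response}
There is a causal linear operator $\mathcal L$, commuting with translations in $x$ and defined when $\|H(t)\|^\infty_{R_t,N}$ is locally bounded, such that $Z=\mathcal LH$ solves
\begin{equation}\label{eq:linear}
Z(t)=H(t)+\int_0^t\cB_\tau(w*\rho_\tau Z(\tau),g)\,d\tau,
\end{equation}
and $\|Z(t)\|_{R_t,s}\lesssim\sup_{\tau\leq t}\|H(\tau)\|_{R_\tau,s}$ for $0\leq s\leq N$.
\end{proposition}

\begin{proof}
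By \eqref{id:B}, $\rho_t\cB_\tau(w*\varrho,g)=-K(t-\tau,-i\nabla)\varrho$. Let $\star$ denote convolution on $[0,\infty)$ in time, and let $r(\cdot,k)$ solve the Volterra equation $r+K+K\star r=0$.

\textbf{Step 1} \emph{Decay of the resolvent.} For $k\neq0$ write $K(\tau,k)=|k|K_k(|k|\tau)$, and define $r_k$ similarly. Since $h$ is a Schwartz function, $|K_k(\tau)|\leq C_q\an\tau^{-q}$ for all $q$, uniformly in $k$. By \eqref{hyp:penrose}, the Laplace transform $\tilde r_k=-\tilde K_k/(1+\tilde K_k)$ lies in the Hardy space of the right half-plane, and its boundary value is bounded in every Sobolev space $H^q(\R)$. Hence $\|\an\tau^qr_k\|_{L^2}\leq C_q$. The Cauchy--Schwarz inequality in $r_k=-K_k-K_k\star r_k$ then gives
\begin{equation}\label{bd:r}
|r(\tau,k)|\leq C_q|k|\an{\tau k}^{-q}.
\end{equation}

\textbf{Step 2} \emph{Derivatives.} Let $\tau\leq2R$ and $\kappa=|k|+1/R$, so that $\an{\kappa\tau}\sim\an{\tau k}$. We claim that
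\begin{equation}\label{bd:dr}
|\nabla_k^pK(\tau,k)|+|\nabla^p_kr(\tau,k)|\leq C_qR^p\kappa\an{\kappa\tau}^{-q},\qquad p\leq2\sigma .
\end{equation}
For $K$, note that $\nabla^p\hat w$ is bounded by \eqref{hyp:w}, that $|\sin(\tau|k|^2)|\leq\kappa\an{\tau k}$, and that $|\nabla_k^p\sin(\tau|k|^2)|\lesssim R^{p-1}\an{\tau k}^p$ for $p\geq1$. For $r$ we argue by induction on $p$, starting from \eqref{bd:r}. Differentiating the Volterra equation gives $\nabla^pr+K\star\nabla^pr=S$, where $S$ is a combination of $\nabla^pK$ and of the $\nabla^{p-p'}K\star\nabla^{p'}r$ with $p'<p$. So $\nabla^pr=S+r\star S$. For $q\geq2$, the convolution of $\kappa\an{\kappa\tau}^{-q}$ with itself is at most $C\kappa\an{\kappa\tau}^{-q}$, and \eqref{bd:dr} follows.

\textbf{Step 3} \emph{The operator.} Put $\varrho_H(t)=\rho_tH(t)$ and define, frequency block by frequency block,
\[
\varrho(t)=\varrho_H(t)+\int_0^tr(t-\tau,-i\nabla)\varrho_H(\tau)\,d\tau,\qquad\mathcal LH=H+\int_0^t\cB_\tau(w*\varrho,g)\,d\tau .
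\]
Then $\rho_t\mathcal LH=\varrho_H-K\star\varrho=\varrho$, which gives \eqref{eq:linear}. Let $R=R_t$, $\kappa=\an j/R$ and $\nu=\an{R_\tau j/R}$. By \eqref{bd:dr}, the convolution kernel of $\tilde P^R_jr(t-\tau,-i\nabla)$ is bounded by $C_q\kappa\an{\kappa(t-\tau)}^{-q}R^{-d}\an{y/R}^{-2\sigma}$. Since $R\leq2R_\tau+t-\tau$, we have $\nu\leq\an j\lesssim\nu\an{\kappa(t-\tau)}$. Thus \eqref{bd:weights} and \eqref{bd:mono} give
\[
\an j^s[P^R_jr(t-\tau,-i\nabla)\varrho_H(\tau)]_{\an j}\lesssim\kappa\an{\kappa(t-\tau)}^{s+\sigma-q}|\varrho_H(\tau)|_{R_\tau,s}.
\]
Taking $q=s+\sigma+2$ and integrating, we get $|\varrho(t)|_{R_t,s}\lesssim\sup_{\tau\leq t}|\varrho_H(\tau)|_{R_\tau,s}$. We conclude with \eqref{bd:density} and \eqref{bd:mean1}.
\end{proof}

\section{Study of the truncated equation}\label{sec:trunc}

We first estimate the initial datum. By \eqref{def:datum},
\[
W^u(x,\xi)=(2\pi)^{-d}\int e^{-iz\cdot\xi}\,\Gamma\big(u(x+z/2),u(x-z/2),z\big)\,dz,
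\]
where $\Gamma$ is smooth, and Schwartz in $z$ locally uniformly in its other arguments. The derivatives of order less than $2M$ of the kernel of $(1-\Delta)^{-M}$ are integrable with exponential decay. So the corresponding derivatives of $u_v$ are bounded for $v\in\cV$, and $[\nabla^p(u_v-u_{v'})]_1\lesssim[v-v']_1$. For $p+q<2M$ and any $q'$, integration by parts gives
\[
\an\xi^q|\nabla^p_{x,\xi}(W^{u_v}-W^{u_{v'}})(x,\xi)|\lesssim\sum_{p'\leq p+q}\int\an z^{-q'}|\nabla^{p'}(u_v-u_{v'})(x+z/2)|\,dz .
\]
For $M$ large this yields, in both the uniform and the weighted case,
\begin{equation}\label{bd:data}
\|W^{u_v}-W^{u_{v'}}\|_{1,N}\lesssim[v-v']_1,\qquad\text{and in particular}\quad\|W^{u_v}-g\|^\infty_{1,N}\lesssim\eps_1 .
\end{equation}

Next we define the truncation
\[
\cN_RZ=\sum_{m,n}\tilde P_m\tilde Q_n\cut_{\theta_R\mu^{-3\sigma}}(P_mQ_nZ).
\]
It commutes with translations in $x$, and $\cN_RZ=Z$ under \eqref{id:inactive}. Each block of $\cN_RZ$ involves boundedly many terms of the sum, and $\cut$ is $1$-Lipschitz. Therefore
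\begin{equation}\label{bd:N}
\|\cN_RZ-\cN_RZ'\|_{R,s}\lesssim\|Z-Z'\|_{R,s},\qquad\cN_R0=0,\qquad\|\cN_RZ\|^\infty_{R,2\sigma}\lesssim\theta_R .
\end{equation}

\begin{proof}[Proof of Proposition \ref{pr:flow}]
Let $\mathcal X$ be the set of covariant Borel functions $Z$ with $\|Z(t;v)\|^\infty_{R_t,N}\leq\delta$ for all $t$ and $v$. It is complete for the distance $\sup_{t,v}\|Z-Z'\|^\infty_{R_t,\sigma}$, by \eqref{bd:bernstein} and Fatou's lemma. For $Z\in\mathcal X$ define
\begin{gather*}
Z^\flat(t)=\cN_{R_t}Z(t),\qquad U(t)=w*\rho_tZ^\flat(t),\\
S(t)=W^{u_v}-g+\int_0^t\cB_\tau(U,Z^\flat)\,d\tau,\qquad a(t)=\int S(t;v)\,d\pi_{R_t}(v),\\
H(t)=S(t)-a(t)+\int_0^t\cB_\tau(U,a)\,d\tau .
\end{gather*}
By covariance and translation invariance, $a$ does not depend on $x$, and $\|a(t)\|_s\leq\sup_v\|S(t;v)\|^\infty_{R_t,s}$. We solve $Z=\mathcal LH$.

\textbf{Step 1} \emph{Invariance of $\mathcal X$.} By \eqref{bd:N} and \eqref{bd:density},
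\begin{equation}\label{bd:UZ}
\|Z^\flat\|^\infty_{R_t,N}+|U|^\infty_{R_t,N}\lesssim\delta,\qquad\|Z^\flat\|^\infty_{R_t,2\sigma}+|U|^\infty_{R_t,2\sigma}\lesssim\theta_{R_t}.
\end{equation}
Then \eqref{bd:mono}, \eqref{bd:data} and \eqref{bd:tame} give $\|S(t)\|^\infty_{R_t,N}+\|a(t)\|_N\lesssim\eps_1+\delta^2$. By \eqref{bd:mean2} and Proposition \ref{pr:response}, the same bound holds for $H$ and $\mathcal LH$. So $\mathcal LH\in\mathcal X$ for small $\eps$.

\textbf{Step 2} \emph{Contraction.} Let $Z,Z'\in\mathcal X$ be at distance $y$. By \eqref{bd:N}, \eqref{bd:mixed} and \eqref{bd:UZ},
\[
\|S(t)-S'(t)\|^\infty_{R_t,\sigma}+\|a(t)-a'(t)\|_\sigma\lesssim y\int_0^\infty\theta_{R_\tau}d\tau\lesssim\delta y .
\]
The term $\int\cB_\tau(U-U',a)$ is $O(\delta y)$ by \eqref{bd:mean1}. The term $\int\cB_\tau(U',a-a')$ is $O(\delta^2y)$ by \eqref{bd:mixed}. Hence $Z\mapsto\mathcal LH$ is a contraction. Its fixed point satisfies
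\begin{equation}\label{eq:trunc}
Z(t)=S(t)-a(t)+\int_0^t\cB_\tau(U,a)\,d\tau+\int_0^t\cB_\tau(w*\rho_\tau Z,g)\,d\tau .
\end{equation}
The Picard iterates satisfy Causality, so the limit does too.

\textbf{Step 3} \emph{Bounds, Centring and Consistency.} On $I_R$ the measure $\pi_{R_t}$ is fixed, and all time integrands in \eqref{eq:trunc} are $O(\delta)$ in $\|\cdot\|^\infty_{R,\sigma}$. With Step 1 this proves Bounds. The averages of $U(\tau)$ and of $w*\rho_\tau Z(\tau)$ under any translation invariant measure are constant in $x$. Since $a$ and $g$ do not depend on $v$, the last two terms of \eqref{eq:trunc} have average zero under $\pi_{R_t}$. So has $S(t)-a(t)$, which proves Centring. Under \eqref{id:inactive} we have $Z^\flat=Z$, and $U$ differs from $w*\rho_t(g+a+Z)$ by a function of $t$. Then \eqref{eq:trunc} is \eqref{eq:W}.

\textbf{Step 4} \emph{Sensitivity.} We use the weighted norms with $T=R$ and $x_0=x$. Let
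\[
y=\sup_{R_t\leq T}\|Z(t;v)-Z(t;v')\|_{R_t,\sigma},
\]
which is finite because $N\geq\sigma+d$. The function $a$ is the same for $v$ and $v'$. By \eqref{bd:data}, \eqref{bd:N}, \eqref{bd:mixed} and \eqref{bd:UZ}, the two functions $S$ differ by $O([v-v']_1+\delta y)$. By \eqref{bd:mean1}, the two terms $\int\cB_\tau(U,a)$ differ by $O(\delta y)$. Proposition \ref{pr:response} gives $y\lesssim[v-v']_1+\delta y$, hence $y\lesssim[v-v']_1$. With \eqref{bd:bernstein} this is \eqref{bd:sens}.
\end{proof}

\section{Removal of the defects}\label{sec:prob}

\subsection{Concentration at one scale}

We use the bounded differences inequality \cite{McD}. Suppose that a bounded real function $\Phi$ of countably many independent variables changes almost surely by at most $c_i$ when the $i$-th variable is resampled. Then $\PP(|\Phi-\EE\Phi|>y)\leq2\exp(-y^2/(2\sum c_i^2))$.

\begin{lemma}\label{lem:conc}
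Let $F$ be a Poisson field of range $D$, with $1\leq D\leq R^{\beta/d}$, such that $v[F]$ has law $\pi_R$. If $R=1$, assume that $F=G$. For small $\eps$, the probability that $F$ has an $R$-defect in $B(0,1)$ is at most $\exp(-c\lambda^2R^\beta)$.
\end{lemma}

\begin{proof}
Since $\eps_1/\eps=\lambda^2$, the defects \eqref{def:defect0} are controlled by \eqref{hyp:G}. For the others, let $\Phi=P_mQ_nZ(t,x,\xi;v[F])$ with $t\in I_R$. By Centring, $\EE\Phi=0$. Divide $\R^d$ into cubes of side $D$ with centres $z_i$. Resampling the Poisson process in one cube changes $v[F]$ only in the concentric cube of side $3D$. By \eqref{bd:sens}, it changes $\Phi$ by at most
\[
c_i=C\eps_1(D/R)^d\an{(z_i-x)/R}^{-\sigma},\qquad\text{and}\qquad\sum_ic_i^2\lesssim\eps_1^2(D/R)^d\leq\eps_1^2R^{\beta-d}.
\]
Put $y=\theta_R/(8\Lambda R^\beta)$. As $d-2\alpha=4\beta$, we get $\PP(|\Phi|>y)\leq4\exp(-c\lambda^2R^\beta)$.

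By \eqref{bd:loc}, a defect at $x$ implies $\cM_R(x;v[F])>1/4$. So $|\Phi|>2y$ for some $t\in I_R$ and some $m,n,\xi$ with $\mu^{3\sigma}\leq\Lambda R^\beta$. By Bounds and \eqref{bd:bernstein}, $\Phi$ is $C\delta$-Lipschitz in $(t,x,\xi)$. Hence $|\Phi|>y$ at one point of a fixed net of at most $CR^C$ parameters. A union bound concludes, since $\lambda$ is large.
\end{proof}

\subsection{One resampling step}

A \emph{rule of range $D$} assigns to each smooth $F$ an open set $\cD(F)$, measurably and covariantly, so that whether $x\in\cD(F)$ depends only on $F$ in $B(x,D)$. We set $c_d=7^{-d}$.

\begin{lemma}\label{lem:resample}
For each $\eta>0$ there are $p_\eta,C_\eta>0$, depending only on $\eta$ and $d$, with the following property. Let $F$ be a Poisson field and $\cD$ a rule, both of range $D$. Assume that $p=\PP(\cD(F)\cap B(0,D)\neq\emptyset)\leq p_\eta$. Then, after adding independent points to the Poisson process, there is a Poisson field $F'$ of range $7D$ such that:
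\begin{enumerate}
\item[(a)] $\PP(F'\not\equiv F\text{ on }B(0,D))\leq Cp$, with $C=C(d)$;
\item[(b)] for $r\geq D$ and every measurable condition $\mathcal A$ on the restriction of a field to $B(0,r)$,
\[
\PP(F'\in\mathcal A)\leq\exp\big(C_\eta(r/D)^dp^{c_d}\big)\,\PP(F\in\mathcal A);
\]
\item[(c)] $\PP(\cD(F')\cap B(0,D)\neq\emptyset)\leq\eta p$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Step 1} \emph{Construction.} By scaling we take $D=1$. Write $F=\Psi(\Pi)$. Let $\Pi'$ be a copy of $\Pi$, and $\cY$ a Poisson process on $\R^d$ of intensity $\varkappa$, all three being independent. The event $A_y=\{\cD(F)\cap B(y,1)\neq\emptyset\}$ has probability $p$ and is determined by $\Pi$ in $B(y,3)$. Call $y\in\cY$ \emph{active} if $A_y$ occurs. For $I\subset\cY$, let $\Pi^I$ be equal to $\Pi'$ on $\bigcup_{y\in I}B(y,3)$ and to $\Pi$ elsewhere. We set $F'=\Psi(\Pi^I)$, where $I$ is the set of active points.

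The triple $(\Pi,\Pi',\cY)$ is a marked Poisson process, and $F'(x)$ is determined by it in $B(x,7)$. If $F'\not\equiv F$ on $B(0,1)$, then $\cD(F)$ meets $B(0,6)$. This proves (a).

\textbf{Step 2} \emph{Domination.} Condition on $\cY$, and let $\cY_r=\cY\cap B(0,r+4)$. If $I$ is the set of active points of $\cY_r$, then $A_I=\bigcap_{y\in I}A_y$ occurs and $F'=\Psi(\Pi^I)$ on $B(0,r)$. For each fixed $I\subset\cY_r$, the process $\Pi^I$ has the law of $\Pi$; in particular $F'$ is almost surely smooth. Moreover $\Pi^I$ is independent of $A_I$, because $A_I$ depends only on the discarded part of $\Pi$. So the contribution of $I$ to $\PP(F'\in\mathcal A\mid\cY)$ is at most $\PP(A_I)\PP(F\in\mathcal A)$.

Suppose that $I$ meets $n$ unit lattice cubes. At least $c_dn$ of them are congruent modulo $7\Z^d$, and points chosen in these give independent events $A_y$. Thus $\PP(A_I)\leq p^{c_dn}$, and
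\begin{equation}\label{bd:partition}
\EE\sum_{I\subset\cY_r}\PP(A_I)\leq\EE\prod_Q\big(1+2^{\#(\cY\cap Q)}p^{c_d}\big)\leq(1+e^\varkappa p^{c_d})^{Cr^d},
\end{equation}
where $Q$ runs over the unit lattice cubes meeting $B(0,r+4)$. This proves (b).

\textbf{Step 3} \emph{Gain.} Take $r=2$, and let $\mathcal A$ be the condition that $\cD$ meets $B(0,1)$. By \eqref{bd:partition}, the nonempty sets $I$ contribute at most $p\,((1+e^\varkappa p^{c_d})^C-1)$. If no point of $\cY_2$ is active and $F'\in\mathcal A$, then there is $x\in\cD(F)\cap B(0,1)$, and $B(x,1)$ contains no point of $\cY$ for any such $x$. Conditioning on $\Pi$, this has probability at most $pe^{-\varkappa|B(0,1)|}$. We choose $\varkappa$ large and then $p_\eta$ small to obtain (c).
\end{proof}

\subsection{Induction on scales}

\begin{proof}[Proof of Proposition \ref{pr:repair}]
Put $A=d^3/(c_d\beta)$, $D_j=7^j\ell$ and $G_0=G$. For a scale $R$, let $i(R)$ be the largest $i\geq0$ with $D_i\leq R^{\beta/d}$, and $i(R)=0$ if there is none. In all cases $D_{i(R)}\geq R^{\beta/d}/7$. We construct Poisson fields $G_j$ of range $D_j$, and define
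\[
\pi_R=\text{law of }v[G_{i(R)}].
\]
As $G_0$ has range $1$, Lemma \ref{lem:conc} applies to $G_{i(R)}$ at scale $R$.

Let $\cD_j(F)$ be the set of all $R$-defects of $F$ with $2R^d\leq D_j$. It is a rule of range $D_j$. For these scales $i(R)\leq\max(j-1,0)$. So, by Causality, $\cD_0$ is defined from the start, and $\cD_{j+1}$ is defined once $G_0,\dots,G_j$ are. We prove by induction that
\begin{equation}\label{bd:induction}
p_j:=\PP\big(\cD_j(G_j)\cap B(0,D_j)\neq\emptyset\big)\leq D_j^{-A}.
\end{equation}

\textbf{Step 1} \emph{Initial scale.} Since $\lambda^2=\eps^{-1/3}$ and $\log\ell=\eps^{-1/4}$, Lemma \ref{lem:conc} gives
\[
p_0\leq C\ell^d\sum_R\exp(-c\lambda^2R^\beta)\leq\ell^{-A}
\]
for small $\eps$.

\textbf{Step 2} \emph{Old scales.} Assume \eqref{bd:induction} up to $j$. Let $n_d$ unit balls cover $B(0,7)$, and put $\eta=7^{-A}/(2n_d)$. For small $\eps$ we have $\ell^{-A}\leq p_\eta$. Let $G_{j+1}$ be given by Lemma \ref{lem:resample} applied to $G_j$ and $\cD_j$. By (c) and stationarity,
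\[
\PP\big(\cD_j(G_{j+1})\cap B(0,D_{j+1})\neq\emptyset\big)\leq n_d\eta p_j\leq\tfrac12D_{j+1}^{-A}.
\]

\textbf{Step 3} \emph{New scale.} There is at most one $R$ with $D_j<2R^d\leq D_{j+1}$. For it, $D_{j+1}\leq14R^d$ and $i(R)\leq j$. Let $\mathcal A$ be the condition that there is an $R$-defect in $B(0,D_{j+1})$. It depends on the field in $B(0,2D_{j+1})$. We apply (b) to each step from $i(R)$ to $j$:
\[
\PP(G_{j+1}\in\mathcal A)\leq\exp\Big(CR^{d^2}\sum_{i\geq i(R)}D_i^{-c_dA}\Big)\,\PP(G_{i(R)}\in\mathcal A).
\]
By the choice of $A$ the sum is $O(R^{-d^2})$, so the exponential is bounded independently of $j$ and $\eps$. Lemma \ref{lem:conc} now gives
\[
\PP(G_{j+1}\in\mathcal A)\leq CR^{d^2}\exp(-c\lambda^2R^\beta)\leq\tfrac12(14R^d)^{-A}\leq\tfrac12D_{j+1}^{-A}
\]
for small $\eps$, uniformly in $R$. With Step 2 this proves \eqref{bd:induction} for $j+1$.

\textbf{Step 4} \emph{The limit.} By (a),
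\[
\sum_j\PP\big(G_{j+1}\not\equiv G_j\text{ on }B(0,D_j)\big)\leq C\ell^{-A}\leq1/\ell .
\]
By the Borel--Cantelli lemma, $G_j$ is almost surely eventually constant on each ball. Its limit $G^*$ is smooth and satisfies \eqref{id:close}. By \eqref{bd:induction}, almost surely $\cD_j(G_j)$ misses $B(0,D_j)$ for all large $j$. Being an $R$-defect is a local property, so $G^*$ has no defect. Finally, $(G,G^*)$ is a covariant function of the union of the countably many independent Poisson processes used above. This union is a marked Poisson process, so $(G,G^*)$ is stationary and mixing.
\end{proof}

\section{Proofs of Corollary \ref{cor:energy} and Proposition \ref{pr:necessary}}\label{sec:cor}

For a regular solution, let $\rho$, $\mathsf j$, $\mathsf e$ and $\mathsf q$ be the integrals of $W(t,x-2t\xi,\xi)$ in $\xi$ against $1$, $2\xi$, $|\xi|^2$ and $2\xi|\xi|^2$. Differentiating \eqref{eq:gamma} on the diagonal gives
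\begin{equation}\label{id:conservation}
\partial_t\rho+\nabla\cdot\mathsf j=0,\qquad\partial_t\mathsf e+\nabla\cdot\mathsf q=-\nabla(w*\rho)\cdot\mathsf j .
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:energy}]
For $u=\eps G^*$ these four fields are jointly stationary. Together with their first derivatives, they obey deterministic bounds on bounded time intervals. So divergences have mean zero, and $\EE\rho$ is constant. Since $w$ is even,
\[
\frac d{dt}\EE\,\mathsf e=\EE\big((w*\rho)\nabla\cdot\mathsf j\big)=-\frac12\frac d{dt}\EE\big(\rho\,(w*\rho)\big).
\]
By \eqref{bd:kernel}, \eqref{bd:decay} and the convergence of $a(t)$, we have $\rho\to\int g_\infty$ and $\mathsf e\to\int|\xi|^2g_\infty$ uniformly. Comparing $t=0$ with $t=\infty$ gives both identities.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:necessary}]
Almost surely $G$ vanishes on a sequence of balls $B(x_n,n)$, and the spatial mean of the initial density is $\EE(1+\eps G(0))^2\|f\|^2_{L^2}>\|f\|^2_{L^2}$. Suppose that a global regular solution converges uniformly to a translation invariant kernel $\gamma_\infty$. By the Arzel\`a--Ascoli theorem, its translates by $x_n$ converge along a subsequence, locally uniformly with $10d-1$ space derivatives, to a solution with datum $\gamma_f$. This regularity suffices for the uniqueness argument of Section \ref{sec:proof}, so the limit equals $\gamma_f$ for all $t$. Hence $\gamma_\infty=\gamma_f$, whose density is $\|f\|_{L^2}^2$. But $\mathsf j$ is bounded on bounded time intervals, so \eqref{id:conservation} preserves the spatial mean of $\rho$. This is a contradiction.
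\end{proof}

\appendix

\section{About large tori}\label{sec:torus}

For an integer $L\geq4$, let $G_L$ be defined like $G$, with $\Pi$ replaced by the periodic extension of its restriction to $[0,L)^d$. This field is stationary, and has the law of $G$ on unit balls.

\begin{theorem}
Under the hypotheses of Theorem \ref{th:main}, let $\eps$ be small and $4\leq L\leq\ell$. With probability at least $1-1/\ell$, the datum $\gamma^{\eps G_L}$ generates a global regular solution, which satisfies \eqref{bd:scat} and
\[
\|\rho_\gamma(t)-\bar\rho\|_\infty\leq C\sqrt\eps\,\an t^{-\alpha},\qquad t\geq0 .
\]
Here $\bar\rho$ is the spatial mean of the initial density, and $C$ does not depend on $L$.
\end{theorem}

\begin{proof}
\textbf{Step 1} \emph{Times up to $t_0=L-1$.} Let every $\pi_R$ be the law of $v[G_L]$. For $R\leq L$, the proof of Lemma \ref{lem:conc} applies with the unit cubes of the torus. Indeed, the periodised constants satisfy $\sum c_i\lesssim\eps_1$ and $\max c_i\lesssim\eps_1R^{-d}$. So there is no defect with $R\leq L$, outside an event of probability $CL^de^{-c\lambda^2}\leq1/\ell$. As in Section \ref{sec:proof}, we obtain a periodic solution on $[0,t_0]$ satisfying \eqref{bd:decay}. This gives the bound on the density up to $t_0$.

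\textbf{Step 2} \emph{Later times.} Let $V=w*(\rho_\gamma-\bar\rho)$. By \eqref{bd:density} and \eqref{bd:tame}, Equation \eqref{eq:W} is locally solvable in the norm $\|\cdot\|^\infty_{R_t,N}$. Gronwall's lemma, with $s=\sigma$ and then $s=N$, shows that the solution persists while $|V(t)|^\infty_{R_t,\sigma}$ is bounded.

For $t\geq t_0$ write $W=g+a(t_0)+Y$. For $k\in\frac{2\pi}L\Z^d$ set
\[
\hat Y(k,\eta)=L^{-d}\int_{[0,L)^d\times\R^d}e^{-i(k\cdot x+\eta\cdot\xi)}Y\,dx\,d\xi,\qquad\|Y\|_*=\sup_{k,\eta}\an{(k,\eta)}^{2\sigma}|\hat Y(k,\eta)| .
\]
Let $y(t)=\sup_{[t_0,t]}\|Y\|_*$. Since $\|Y\|_*\lesssim\|Y\|^\infty_{R,2\sigma}$, the function $y$ is continuous and $y(t_0)\lesssim\delta L^{-\alpha}$. For $l\neq0$, the Fourier coefficient $\hat\rho(t,l)=\hat Y(t,l,2tl)$ is at most $y\an{tl}^{-2\sigma}$ in modulus.

We use \eqref{id:B}. For $b=b(\xi)$, the bound $\int_\R|k|\an{\eta-2\tau k}^{-2}d\tau\lesssim1$ gives
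\begin{equation}\label{bd:toruslin}
\Big\|\int_{t_0}^t\cB_\tau(V,b)\,d\tau\Big\|_*\lesssim\|b\|_{2\sigma+3}\sup_{t_0\leq\tau\leq t,\ l\neq0}\an{\tau l}^{2\sigma}|\hat\rho(\tau,l)| .
\end{equation}
Next, $\an{(k,\eta)}\lesssim\an{\tau l}+\an{(k-l,\eta-2\tau l)}$, so
\[
\Big\|\int_{t_0}^t\cB_\tau(V,Y)\,d\tau\Big\|_*\lesssim y^2\sup_{k,\eta}\sum_{l\neq0}\int_{t_0}^\infty\Big(\an{\tau l}^{-2\sigma}+\an{(k-l,\eta-2\tau l)}^{-2\sigma}\Big)d\tau .
\]
The first term in the integral contributes $O(L)$. For the second, choose a unit vector $e$ with $\eta\in\R e$, and write $l=l_1e+l'$ with $l'\perp e$. The integrand is at most $\an{k-l}^{-1}\an{Ll'}^{-d}\an{\eta-2\tau l}^{-2}$. Integrating in $\tau$ and comparing the sum with an integral, we bound this contribution by
\[
C\sum_{l\neq0}\frac{\an{Ll'}^{-d}}{|l|\an{k-l}}\lesssim L\int_\R\frac{dl_1}{(|l_1|+1/L)\an{k\cdot e-l_1}}\lesssim L\log L .
\]
Thus $H=Y(t_0)+\int_{t_0}^t\cB_\tau(V,a(t_0)+Y)\,d\tau$ satisfies
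\[
\|H\|_*\lesssim\delta L^{-\alpha}+\delta y+y^2L\log L .
\]
Now $Y=H+\int_{t_0}^t\cB_\tau(V,g)\,d\tau$. Solving the Volterra equation for $\hat\rho$ with \eqref{bd:r} gives $\an{tl}^{2\sigma}|\hat\rho(t,l)|\lesssim\sup\|H\|_*$, and then \eqref{bd:toruslin} gives $y\lesssim\sup\|H\|_*$. As $\alpha>1$, a continuity argument yields $y\lesssim\delta L^{-\alpha}$.

It follows that $|V(t)|^\infty_{R_t,\sigma}\lesssim y\sum_{l\neq0}\an{tl}^{-\sigma}\lesssim y$, so the solution is global. Moreover
\[
\|\rho_\gamma(t)-\bar\rho\|_\infty\lesssim\delta L^{-\alpha}(L/t)^{2\sigma}\lesssim\delta t^{-\alpha},\qquad t\geq t_0 .
\]
Scattering follows as in Section \ref{sec:proof}.
\end{proof}

\end{document}
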